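\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bdy}{\partial}
\newcommand{\cover}[1]{\widetilde{#1}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\FNP}{\textsc{FNP}}

\begin{document}

\title{Certifying elliptic manifolds with a punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lackenby and Schleimer proved that recognising elliptic three-manifolds is in \NP, and that naming them is in \FNP.
We give a short proof of both theorems.
Their proof locates a core curve in a triangulated lens space.
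Ours needs only a Heegaard torus with a disc removed, which is much easier to find.
One certificate then serves for every elliptic manifold.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

A closed three-manifold is \emph{elliptic} if it is the quotient of the round three-sphere by a finite group of isometries acting freely.
There are two natural computational questions about this class.
In each, the input is a triangulation $\calT$ of a compact connected three-manifold $M$.
The decision problem \textsc{Elliptic manifold} asks whether $M$ is elliptic.
In the function problem \textsc{Naming elliptic} we are promised that it is, and must return the Seifert data of any one of its fibrations.
The following two theorems are due to Lackenby and Schleimer~\cite[Theorems~1.1 and~1.2]{LS}.

\begin{theorem}
\label{Thm:Elliptic}
\textsc{Elliptic manifold} belongs to \NP.
\end{theorem}

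\begin{theorem}
\label{Thm:Naming}
\textsc{Naming elliptic} belongs to \FNP.
\end{theorem}

The order of $\pi_1(M)$ can be exponential in the size of $\calT$, so a certificate cannot contain the universal cover.
Lackenby and Schleimer instead pass to a cover, of bounded degree, which is a lens space.
Most of their paper is spent finding the core of a Heegaard solid torus (or, in some exceptional cases, a substitute) in the $86^{\mathrm{th}}$ barycentric subdivision.

Our observation is that no core is needed.
A \emph{punctured Heegaard torus} in a lens space is a surface $F$ obtained from a Heegaard torus by removing an open disc.
It has two properties:
\begin{itemize}
\item the exterior of $F$ is a handlebody of genus two, and
\item the knot $\bdy F$ bounds a disc.
\end{itemize}
Conversely, suppose that a one-holed torus $F$ in some closed three-manifold $N$ has these properties.
The first implies that the two generators of $\pi_1(F)$ generate $\pi_1(N)$.
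The second implies that they commute there.
So $\pi_1(N)$ is abelian, and can be computed by linear algebra.
Both properties have long been known to have \NP{} certificates~\cite{Ivanov, AHT}.
Thus it only remains to find a small $F$.

\begin{theorem}
\label{Thm:Punctured}
There is a constant $C$ with the following property.
Suppose that $L$ is a lens space and that $\calT$ is a triangulation of $L$ with $n$ tetrahedra.
Then there is a lens space covering $L$ with degree one or two, and a refinement of the lifted triangulation, which has at most $Cn^2$ tetrahedra and contains a punctured Heegaard torus as a subcomplex.
\end{theorem}

To prove this we make a Heegaard torus almost normal.
We have no bound on its weight, but all except $O(n)$ of the pieces into which it cuts the tetrahedra lie between parallel normal discs.
We find $F$ on the boundary of the remaining pieces, or next to a curve on that boundary.
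The disc missing from $F$ may be enormous, but we never have to describe it.

\subsection{Other work}

The only earlier proof of Theorem~\ref{Thm:Elliptic} that we know is the one in~\cite{LS}.
We quote no result from that paper, but we take several ideas from it:
the passage to a lens space cover, the use of an almost normal Heegaard torus and its parallelity bundles, and the division into cases by the slopes of their corner curves.
Parallelity bundles go back to Kneser~\cite{Kneser}; our terminology is that of~\cite{Composite, LS}.
In Proposition~\ref{Prop:Cut}, cutting along vertical annuli is a simple form of the annular simplification of~\cite{Composite}, and capping off a one-sided surface is an argument found in~\cite{Core} and~\cite[Section~9]{LS}.
For Theorem~\ref{Thm:Naming} we use Kuperberg's algorithm for lens space coefficients~\cite{Kuperberg}.
That it can serve this purpose is pointed out in both~\cite{Kuperberg} and~\cite{LS}.

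As far as we know, the certificate and Theorem~\ref{Thm:Punctured} are new.
They remove the need for the core curve theorem of~\cite{Core}, for affine handle structures and generalised parallelity bundles, and for the recognition of $I$--bundles~\cite{HH}.
They also remove the need to certify $\mathbb{RP}^3$, prism manifolds and platonic manifolds separately.
We bypass the simplicial core curve theorem~\cite[Theorem~1.5]{LS} and do not reprove it;
it has other applications~\cite{LP}.

\subsection{Outline of paper}

Section~\ref{Sec:Parallelity} defines the parallelity bundles and shows that their complements are small.
Section~\ref{Sec:SolidTori} studies how such a bundle can lie in a solid torus.
These combine to give Theorem~\ref{Thm:Punctured} in Section~\ref{Sec:Finding}.
Section~\ref{Sec:Elliptic} collects what we need from the classification of elliptic manifolds.
Section~\ref{Sec:Certificate} gives the certificate and proves Theorems~\ref{Thm:Elliptic} and~\ref{Thm:Naming}.

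\subsection{The role of geometrisation}

As in~\cite{LS}, we depend on Perelman's work~\cite{Perelman1, Perelman2, Perelman3}.
We use it once, at the very end, in the following form:
a closed orientable three-manifold with finite fundamental group is elliptic.

\section{Almost normal tori and parallelity bundles}
\label{Sec:Parallelity}

Everything is piecewise linear.
We write $\calT^{(k)}$ for the $k^{\mathrm{th}}$ barycentric subdivision of $\calT$.
After replacing the input by $\calT^{(2)}$, we may and do assume that all triangulations are simplicial complexes.
A triangulation $\calT'$ of the same manifold \emph{refines} $\calT$ if each simplex of $\calT'$ lies in a simplex of $\calT$.
All implied constants are universal.

A \emph{lens space} is a closed three-manifold, with finite fundamental group, which is the union of two solid tori along their common boundary.
We include $S^3$.
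The common boundary is a \emph{Heegaard torus}.
A \emph{core curve} is a knot isotopic to the core of one of the solid tori.

A closed surface is \emph{almost normal} if it meets the tetrahedra in normal triangles and quadrilaterals, together with at most one \emph{exceptional piece}.
This piece is either an octagon or a pair of normal discs joined by a tube parallel to an edge.
We use the following theorem of Rubinstein and Stocking~\cite[Theorem~1]{Stocking}.

\begin{theorem}
\label{Thm:Stocking}
Suppose that $S$ is a Heegaard surface in a closed, orientable, irreducible, triangulated three-manifold.
Suppose that $S$ is strongly irreducible: any two compressing discs on opposite sides of $S$ intersect.
Then $S$ is isotopic to an almost normal surface. \qed
\end{theorem}

This applies to a Heegaard torus in a lens space, since the two meridians have non-zero intersection number.

\begin{definition}
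Suppose that $X$ is a solid torus.
A \emph{bundle in $X$} is a submanifold $B \subset X$ which is an $I$--bundle over a compact surface, possibly empty or disconnected, such that
\begin{itemize}
\item the \emph{horizontal boundary} (the $\bdy I$--subbundle) is $B \cap \bdy X$, and
\item the part of $B$ lying over the boundary of the base is a union of annuli properly embedded in $X$.
\end{itemize}
These are the \emph{vertical annuli}, and their boundary components are the \emph{corner curves}.
The closure of $X - B$ is called the \emph{guts}.
\end{definition}

For the rest of this section, suppose that $L$ is a lens space and that $\calT$ is a triangulation of $L$ with $n$ tetrahedra.
Suppose that $S$ is an almost normal Heegaard torus, bounding solid tori $X_1$ and $X_2$.
Then $S$ cuts the tetrahedra into closed \emph{chambers}.
A chamber is a \emph{prism} if it is the product region between two normal discs of the same type.
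Otherwise it is \emph{irregular}.

A prism meets the other chambers on its side of $S$ along vertical rectangles in faces of $\calT$ and vertical arcs in edges of $\calT$.
So we may choose product structures on these arcs, then on the rectangles, and then on the prisms, which all agree.
Let $B_i$ be a thin regular neighbourhood, in $X_i$, of the union of the prisms in $X_i$.
The product structures extend to make $B_i$ an $I$--bundle over a surface.
The part lying over the boundary of the base is two-sided in the orientable manifold $X_i$, so it consists of annuli.
Thus $B_i$ is a bundle in $X_i$, the \emph{parallelity bundle}.
Let $G_i$ be its guts.

\begin{lemma}
\label{Lem:Small}
There is a refinement $\calT'$ of $\calT$, with $O(n^2)$ tetrahedra, in which the vertical annuli of $B_i$ and the surface $G_i \cap S$ are subcomplexes, for $i = 1, 2$.
\end{lemma}

\begin{proof}
Let $K$ be the union of the irregular chambers.
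It contains $G_1$ and $G_2$.
The normal discs in a tetrahedron have at most five types, so they cut it into product regions and at most six other regions.
The exceptional piece divides one region into two.
Hence each tetrahedron contains at most eight irregular chambers, and these come in finitely many shapes.

The bundle $B_i$ meets an irregular chamber of $X_i$ in a thin neighbourhood of some of its rectangular sides and some of its edges.
Take $B_2$ much thinner than $B_1$, so that their corner curves cross in a standard way on each piece of $S$.
Stratify $K$ using the skeleta of $\calT$, the surface $S$, and the vertical annuli.
Up to homeomorphism there are only finitely many possibilities for a stratified irregular chamber.
So, triangulating the strata in order of dimension, we use a bounded number of simplices in each chamber.
This triangulates $K$ with $O(n)$ simplices.

The vertices of $K$ cut the edges of $\calT$ into $O(n)$ intervals.
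In each face of $\calT$, the closure of the part outside $K$ is a bounded number of rectangles;
each is a run of consecutive strips between parallel normal arcs.
In each tetrahedron, the closure of the part outside $K$ is at most six balls;
each is a stack of consecutive prisms.
Adding these intervals, rectangles and stacks to $K$ gives a regular cell decomposition of $L$ in which each cell lies in a simplex of $\calT$.
Let $\calT'$ be its barycentric subdivision.
There are $O(n)$ stacks, each has a bounded number of two-cells in its boundary, and each two-cell has $O(n)$ sides.
So $\calT'$ has $O(n^2)$ tetrahedra.
\end{proof}

\section{Bundles in solid tori}
\label{Sec:SolidTori}

The \emph{winding number} of a closed curve in a solid torus $X$ is the absolute value of its class in $H_1(X) \cong \ZZ$.
For a curve in $\bdy X$, this is the absolute value of its algebraic intersection number with a meridian.
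A corner curve is \emph{essential} if it does not bound a disc in $\bdy X$.
The essential corner curves of a bundle are disjoint, so they all have the same slope and the same winding number.

\begin{proposition}
\label{Prop:Cut}
Suppose that $B$ is a bundle in a solid torus $X$, with guts $G$.
Suppose that either there are no essential corner curves, or they have winding number $w \geq 3$.
Then there is a solid torus $Z \subset X$, isotopic to $X$, such that $\bdy Z$, less the interiors of some disjoint discs, is a union of vertical annuli and components of $G \cap \bdy X$.
\end{proposition}

\begin{proof}
Let $\iota$ be the involution of the horizontal boundary that exchanges the two ends of each fibre.
It permutes the corner curves.

Suppose first that there are no essential corner curves.
Take $Z = X$.
The corner curves bound discs in $\bdy X$, any two of which are nested or disjoint.
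Remove the interiors of these discs to obtain a connected surface $H$ of genus one.
It is a component either of $G \cap \bdy X$ or of $B \cap \bdy X$.
We must rule out the latter.

If $H \subset B$ then $\iota(H)$ is also a component of $B \cap \bdy X$.
A torus cannot contain two disjoint subsurfaces of genus one, so $\iota(H) = H$.
Thus the component of $B$ containing $H$ is twisted, and its zero-section is one-sided.
Each boundary curve of the zero-section is joined to a boundary curve of $H$ by half of a vertical annulus.
So we can cap it off with this half-annulus and one of the removed discs.
The result is a closed one-sided surface embedded in $X$.
This is impossible, because $X$ embeds in $S^3$.

Now suppose that there are essential corner curves.
The two boundary curves of a vertical annulus are homotopic in $X$.
Since $w \neq 0$, if one is essential then so is the other;
in this case call the annulus \emph{essential}.
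An essential annulus is $\pi_1$--injective, and such an annulus in a solid torus is boundary parallel (see~\cite[Chapter~1]{Hatcher}).
Cut $X$ along one of them and discard the product region.
What remains is a solid torus isotopic to $X$.
Repeat until no essential annulus meets the interior, and call the result $Z$.
Then $\bdy Z$ is a cyclic union of annuli which are alternately vertical and contained in $\bdy X$.
Their boundary curves have winding number $w$ in $Z$.

Let $A$ be one of the annuli of $\bdy Z \cap \bdy X$.
The corner curves in the interior of $A$ are inessential, so they bound discs in $A$.
Remove the interiors of these discs to obtain a connected surface $H$.
As before, it is enough to rule out $H \subset B$.

If $H \subset B$, choose an arc $\beta$, properly embedded in $H$, joining the two boundary curves of $A$.
The fibres through $\beta$ define a map of a square into $B$.
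The sides of the square are $\beta$, a fibre, the arc $\iota(\beta)$, and another fibre.
These two fibres lie in the vertical annuli adjacent to $A$.
The rest of the square misses all of the vertical annuli.
So the square lies in $Z$, and $\iota(\beta)$ lies in a single annulus $A'$ of $\bdy Z \cap \bdy X$.
The ends of $\beta$ lie on distinct essential corner curves, and hence so do the ends of $\iota(\beta)$.
Thus $\iota(\beta)$ crosses $A'$ from one boundary curve to the other.

It follows that the boundary $\gamma$ of the square is a loop in $\bdy Z$ which crosses four successive annuli of the cycle, possibly with repetition, and never turns back.
The cycle therefore has length two or four, and $\gamma$ has algebraic intersection number $\pm 2$ or $\pm 1$ with a corner curve of the cycle.
On the other hand, $\gamma$ is null-homotopic in $Z$, so it is homologous in $\bdy Z$ to a multiple of the meridian.
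Hence this intersection number is divisible by $w$.
This contradicts $w \geq 3$.
\end{proof}

\section{Finding a punctured Heegaard torus}
\label{Sec:Finding}

We have two ways of producing the required surface.

\begin{lemma}
\label{Lem:Trim}
Suppose that $\calT'$ is a triangulation of a lens space and that one of the following holds.
\begin{enumerate}
\item[(a)] Some core curve is a subcomplex of $\calT'$.
\item[(b)] Some Heegaard torus $\Sigma$ contains a subcomplex $Q$ of $\calT'$ whose interior, in $\Sigma$, contains essential simple closed curves of two different slopes.
\end{enumerate}
Then $(\calT')^{(3)}$ contains a punctured Heegaard torus as a subcomplex.
\end{lemma}

\begin{proof}
In case (a), the simplicial neighbourhood of the core curve in $(\calT')^{(2)}$ is bounded by a Heegaard torus.
Remove an open triangle from it.

In case (b), consider the graph dual to the triangles of $Q$.
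It is a subcomplex of $(\calT')^{(1)}$ and lies in the interior of $Q$.
The two curves intersect, so they can be homotoped into a single component $\Gamma$ of this graph.
An essential simple closed curve in $\Sigma$ must meet one of the two slopes, so it meets $\Gamma$.
As $\Gamma$ is connected, the components of $\Sigma - \Gamma$ are open discs.
While there is more than one disc, delete an edge of $\Gamma$ lying between two different discs.
When only one disc is left, the simplicial neighbourhood of $\Gamma$ in $Q^{(3)}$ is the complement of an open disc in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Punctured}]
If $L$ is the three-sphere then the boundary of any face of $\calT$ is a core curve, and Lemma~\ref{Lem:Trim}(a) applies.
Otherwise, use Theorem~\ref{Thm:Stocking} to find an almost normal Heegaard torus $S$.
Let $X_i$, $B_i$, $G_i$ and $\calT'$ be as in Section~\ref{Sec:Parallelity}.
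It suffices to verify a hypothesis of Lemma~\ref{Lem:Trim} for $\calT'$, or for its lift to a double cover.

\begin{case}
For some $i$, the bundle $B_i$ has no essential corner curves, or these have winding number at least three in $X_i$.
\end{case}

Proposition~\ref{Prop:Cut} gives a solid torus $Z$ isotopic to $X_i$.
So $\bdy Z$ is a Heegaard torus.
By Lemma~\ref{Lem:Small}, the complement of some disjoint open discs in $\bdy Z$ is a subcomplex of $\calT'$.
This gives hypothesis~(b).

\medskip
We may now assume, for $i = 1, 2$, that $B_i$ has an essential corner curve $\alpha_i$ whose winding number $w_i$ in $X_i$ is at most two.

\begin{case}
The curves $\alpha_1$ and $\alpha_2$ have different slopes in $S$.
\end{case}

Push $\alpha_i$ slightly into the interior of $G_i \cap S$.
Then hypothesis~(b) holds with $\Sigma = S$ and $Q = (G_1 \cup G_2) \cap S$.

\begin{case}
The curves $\alpha_1$ and $\alpha_2$ have the same slope in $S$.
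\end{case}

The curve $\alpha = \alpha_1$ is a subcomplex of $\calT'$, and it has winding number $w_i$ in $X_i$.
A simple closed curve in the boundary of a solid torus, with winding number one, is isotopic to the core.
So if $w_1 = 1$ or $w_2 = 1$ then hypothesis~(a) holds.

Otherwise $w_1$ and $w_2$ both lie in $\{0, 2\}$.
They are not both zero, since $L$ is not $S^2 \times S^1$.
Say $w_1 = 2$.
For each $i$, the map $H_1(S; \ZZ/2) \to H_1(X_i; \ZZ/2) \cong \ZZ/2$ is onto and kills the non-zero class $[\alpha]$.
So these two maps are equal.
Hence the connected double covers of $X_1$ and $X_2$ glue together to give a lens space that double covers $L$.
A lift of $\alpha$ is a simple closed curve in the boundary of the solid torus covering $X_1$, and it has winding number one there.
So hypothesis~(a) holds for the lift of $\calT'$.
\end{proof}

\section{Elliptic manifolds}
\label{Sec:Elliptic}

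Suppose that $r_i = b_i/a_i$ are fractions in lowest terms, with $a_i \geq 1$.
We write $M(r_1, \ldots, r_k)$ for the orientable Seifert fibred space over the two-sphere with these unnormalised invariants.
We call the list $(r_1, \ldots, r_k)$ its \emph{Seifert data};
normalised invariants are obtained by splitting off the integer parts.
Up to a sign convention, the Euler number is $e = \sum r_i$.
The homeomorphism type is unchanged if we permute the $r_i$, negate all of them, or add to them integers with sum zero.
The lens space $L(p,q)$ is $M(p/q)$.

The following is the classification of Threlfall and Seifert~\cite{TS};
see also~\cite[Chapter~6]{Orlik} and~\cite[Section~4]{Scott}.

\begin{fact}
\label{Fac:Classify}
An elliptic manifold is either a lens space or is homeomorphic to some $M(r_1, r_2, r_3)$, with $(a_1, a_2, a_3)$ as in the first column of Table~\ref{Tab:Elliptic}.
In the latter case the base orbifold is $S^2/P$, where $P$ is a dihedral, tetrahedral, octahedral or icosahedral group of rotations.
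\end{fact}

\begin{table}[ht]
\begin{tabular}{lccc}
\toprule
$(a_1, a_2, a_3)$ & $|P|$ & $|\pi_1(M)| / |H_1(M)|$ & $|H_1(M)| \bmod 4$ \\
\midrule
$(2,2,m)$, $m \geq 2$ & $2m$ & $m$ & $0$ \\
$(2,3,3)$ & $12$ & $8$ & odd \\
$(2,3,4)$ & $24$ & $24$ & $2$ \\
$(2,3,5)$ & $60$ & $120$ & odd \\
\bottomrule
\end{tabular}
\medskip
\caption{The elliptic manifolds that are not lens spaces.}
\label{Tab:Elliptic}
\end{table}

We justify the last two columns.
Abelianising the standard presentation gives
\[
|H_1(M)| = a_1 a_2 a_3 |e| = |b_1 a_2 a_3 + a_1 b_2 a_3 + a_1 a_2 b_3|.
\]
Since $b_i$ is odd whenever $a_i$ is even, this gives the last column.
The kernel of $\pi_1(M) \to P$ corresponds to a cover of degree $|P|$.
This is a circle bundle over $S^2$ with Euler number $|P| e$; see~\cite[Section~3]{Scott}.
So $|\pi_1(M)| = |P|^2 |e|$, which gives the third column.

\begin{lemma}
\label{Lem:Cover}
Every elliptic manifold is covered, with degree at most twelve, by a lens space.
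\end{lemma}

\begin{proof}
We may assume that $M$ appears in Table~\ref{Tab:Elliptic}.
The group $P$ contains a cyclic subgroup of order $a_3$, and its index is $2$, $4$, $6$ or $12$.
The corresponding cover of $M$ fibres over a sphere with two cone points.
So it is a union of two solid tori.
\end{proof}

The next lemma is a version of an observation in~\cite{TS}, which is also used in~\cite[Section~10]{LS}.

\begin{lemma}
\label{Lem:Name}
Suppose that $M$ is elliptic.
Then $M$ is a lens space if and only if $|\pi_1(M)| = |H_1(M)|$.
If it is not, then Seifert data for $M$ can be computed from these two integers, in time polynomial in their number of digits.
\end{lemma}

\begin{proof}
Lens spaces have cyclic fundamental group, while every entry in the third column of Table~\ref{Tab:Elliptic} exceeds one.
This proves the first claim.

Suppose that $M$ is not a lens space.
The last two columns of the table determine $(a_1, a_2, a_3)$.
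Negating the $r_i$ if necessary, we have $e = |H_1(M)| / (a_1 a_2 a_3)$.
Always $r_1 \equiv 1/2$ modulo one, and in the first row also $r_2 \equiv 1/2$.
In each of the other rows there are at most eight possibilities for the pair $(r_2, r_3)$ modulo one.
Their sums are distinct modulo one, apart from the symmetry exchanging $r_2$ and $r_3$ in the second row.
So $e$ determines a valid residue for $r_2$, and then $(1/2,\ r_2,\ e - 1/2 - r_2)$ is Seifert data for $M$.
\end{proof}

\section{The certificate}
\label{Sec:Certificate}

\subsection{Known algorithms}

We rely on four published results.
\begin{enumerate}
\item[(A)]
Deciding whether a knot, in the one-skeleton of a closed orientable triangulated three-manifold, bounds an embedded orientable surface of genus at most $g$ is in \NP~\cite[Theorem~2]{AHT}.
We need only $g = 0$.
\item[(B)]
Deciding whether a triangulated three-manifold is a handlebody of genus $g$ is in \NP~\cite{Ivanov}.
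We need only $g = 2$.
\item[(C)]
The Smith normal form of an integer matrix, and hence the homology of a finite simplicial complex, can be computed in polynomial time~\cite{KB}.
\item[(D)]
Given a triangulated manifold that is promised to be a lens space, integers $p$ and $q$ such that it is homeomorphic to $L(p,q)$ can be computed in polynomial time~\cite[Theorem~1.1]{Kuperberg}.
This is used only for Theorem~\ref{Thm:Naming}.
\end{enumerate}

\subsection{The certificate and its verification}

Suppose that $\calT$ is a triangulation of a compact connected three-manifold $M$, with $n$ tetrahedra.
A \emph{certificate} for $\calT$ consists of:
\begin{enumerate}
\item a simplicial covering map $\cover{M} \to M$ of degree $d \leq 24$, with $\cover{M}$ connected;
\item a triangulated, closed, connected, orientable three-manifold $N$ and a simplicial map $f \colon N \to \cover{M}$ of degree $\pm 1$;
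\item a subcomplex $F$ of $N$, homeomorphic to a torus with an open disc removed;
\item a certificate, from (A), that $\bdy F$ bounds a disc in $N$;
\item a certificate, from (B), that the exterior of $F$ is a handlebody of genus two.
\end{enumerate}
Here the exterior of $F$ is triangulated by those simplices of the second barycentric subdivision of $N$ that miss $F$.

The verifier checks that $M$ is closed and orientable, that items (1)--(5) are as claimed, and that $H_1(\cover{M})$ is finite.
It \emph{accepts} if all of these checks succeed.
The checks on $M$ and on (1)--(3) are elementary;
for instance, the degree of $f$ is the signed count of the tetrahedra mapping onto one fixed tetrahedron.
The others use (A), (B) and (C).
So verification takes polynomial time.

\begin{proposition}
\label{Prop:Sound}
Suppose that the verifier accepts.
Then $\pi_1(M)$ is finite, of order $d \cdot |H_1(\cover{M})|$.
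\end{proposition}

\begin{proof}
Write $N = U \cup Y$, where $U$ is a regular neighbourhood of $F$ and $Y$ is the exterior.
Since $Y$ is a handlebody, $\pi_1(\bdy Y)$ surjects onto $\pi_1(Y)$.
By van Kampen's theorem, $\pi_1(F) \cong \pi_1(U)$ surjects onto $\pi_1(N)$.
Now $\pi_1(F)$ is generated by two elements whose commutator is $\bdy F$, and $\bdy F$ bounds a disc in $N$.
So $\pi_1(N)$ is abelian.

The map $f$ lifts to the cover of $\cover{M}$ corresponding to $f_*(\pi_1(N))$.
As $f$ has degree $\pm 1$, this cover has only one sheet.
So $\pi_1(\cover{M})$ is a quotient of $\pi_1(N)$.
It is therefore abelian, and so equals the finite group $H_1(\cover{M})$.
It has index $d$ in $\pi_1(M)$.
\end{proof}

\begin{proposition}
\label{Prop:Complete}
Suppose that $M$ is elliptic.
Then the verifier accepts some certificate whose size is polynomial in $n$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lem:Cover} and then Theorem~\ref{Thm:Punctured}.
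We obtain a lens space $\cover{M}$ covering $M$ with degree at most $24$.
We also obtain a refinement $\calT'$ of the lifted triangulation $\cover{\calT}$, with $O(n^2)$ tetrahedra, which contains a punctured Heegaard torus $F$.
Let $N$ be the manifold $\cover{M}$ equipped with $\calT'$.

For each vertex $v$ of $\calT'$, let $f(v)$ be any vertex of the smallest simplex of $\cover{\calT}$ containing $v$.
If a simplex of $\calT'$ lies in a simplex $\sigma$ of $\cover{\calT}$, then $f$ sends its vertices to vertices of $\sigma$.
So $f$ extends to a simplicial map, and $x$ and $f(x)$ always lie in a common simplex of $\cover{\calT}$.
The straight-line homotopy shows that $f$ has degree one.

Let $\Sigma$ be the Heegaard torus from which $F$ was obtained.
The knot $\bdy F$ bounds the complementary disc in $\Sigma$.
The exterior of $F$ consists of the two solid tori bounded by $\Sigma$, slightly shrunk, joined by a one-handle whose co-core is this disc.
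So it is a handlebody of genus two.
Thus (A) and (B) supply items (4) and (5), of polynomial size.
Finally, $H_1(\cover{M})$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Elliptic}]
If $M$ is elliptic then Proposition~\ref{Prop:Complete} gives an accepted certificate of polynomial size.
Conversely, if some certificate is accepted then $M$ is closed and orientable, and $\pi_1(M)$ is finite by Proposition~\ref{Prop:Sound}.
So $M$ is elliptic, by Perelman's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Naming}]
We use the same certificate.
Once it is accepted, the verifier computes $|\pi_1(M)|$ and $|H_1(M)|$, using Proposition~\ref{Prop:Sound} and (C).
If these differ, then Lemma~\ref{Lem:Name} produces Seifert data for $M$.
If they are equal, then $M$ is a lens space by the same lemma.
The verifier then uses (D) to find $p$ and $q$, with $1 \leq q \leq p$, and returns $(p/q)$.
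So every elliptic input has an accepted certificate of polynomial size, and every accepted certificate yields correct Seifert data in polynomial time.
\end{proof}

\end{document}
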